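\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\kb}{\bar{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\tame}{\mathrm{tame}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{A short proof of the local decomposition theorem\\
for torsion on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
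\maketitle

\begin{abstract}
In this paper, we give a short proof of the local decomposition theorem of
Ozeki and Yoshida in its full generality, without rigid analytic
uniformization. The Weil pairing and a count of orders show that the inertia
invariants of the $p$-primary torsion inject into the inertia coinvariants.
The theorem then follows by averaging a single point. The proof also shows
that the sum in the theorem is direct for every Galois extension, whether or
not its inertia group is pro-nilpotent.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $p$ be an odd prime, and let $K$ be a field of characteristic $0$,
complete for a discrete valuation whose residue field $k$ is perfect of
characteristic $p$. Let $A$ be an abelian variety over $K$, and let $L/K$ be
a possibly infinite Galois extension. We are concerned with how the
ramification of $L/K$ is reflected in the group $A(L)_{\tor}$.

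The cyclotomic case has a long history. Imai \cite{Ima75} proves finiteness
of torsion over the $p$-cyclotomic extension of a $p$-adic field under
potentially good reduction, and Ribet \cite[Appendix]{KaLa81} proves it over
the maximal cyclotomic extension of a number field. Ozeki and Yoshida
\cite{OzYo25} find the torsion groups over $\Q_p(\mu_{p^\infty})$ of elliptic
curves with good reduction over $\Q_p$. In \cite{OzYo26} they obtain a
structure theorem in every dimension, and apply it to cyclotomic
$\Z_p$-extensions, modular Jacobians and ray class field towers.

\medskip
To state their theorem, write $I(L/K)$ for the inertia group of $L/K$, and put
\[
D_{A,K}(L):=\sum_{\sigma\in I(L/K)}(\sigma-1)A(L)[p^\infty].
\]
This group is stable under $\Gal(L/K)$. Inside a fixed algebraic closure
$\Kb$, let $K^{\ur}\subset K^{\tame}$ be the maximal unramified and maximal
tame extensions of $K$. The symbol $e_{K'}$ stands for the absolute
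ramification index of a finite extension $K'$ of $K$, and a subscript $p'$
for the torsion of order prime to $p$.

\begin{theorem}[{Ozeki--Yoshida \cite[Theorem 1.1]{OzYo26}}]\label{thm:main}
Suppose that $A$ is semistable over some finite extension $K'$ of $K$ with
$e_{K'}<p-1$, and that $I(L/K)$ is pro-nilpotent. Then
\[
A(L)_{\tor}=D_{A,K}(L)\oplus A(L\cap K^{\ur})[p^\infty]
\oplus A(L\cap K^{\tame})_{p'},
\]
and each $I(L/K)$-stable subgroup $N$ of $A(L)[p^\infty]$ satisfies
\begin{equation}\label{eq:N}
N=\bigl(N\cap D_{A,K}(L)\bigr)\oplus N^{I(L/K)}.
\end{equation}
\end{theorem}

The only earlier proof we know is the original one
\cite[Sections 2.1 and 2.2]{OzYo26}. It rests on Raynaud's rigid analytic
uniformization and passes through nine auxiliary statements. The
decomposition is first constructed in the semistable case, by means of a
condition (C1) on central elements of inertia along a cofinal family of
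subextensions. From this a descent theorem for pro-$p$ extensions is deduced,
and the descent theorem is used to construct the decomposition a second time
in general.

We prove instead the following statement, which does not involve $L$.

\begin{theorem}\label{thm:inj}
Suppose that $A$ is semistable over some finite extension $K'$ of $K$ with
$e_{K'}<p-1$. Then
\[
D_{A,K}(\Kb)\cap A(K^{\ur})=0.
\]
\end{theorem}

In other words, the inertia invariants of $A(\Kb)[p^\infty]$ inject into the
coinvariants. Over $K'$ this comes from the Weil pairing and a count of
orders on the N\'eron model. It passes from $K'$ to $K$ by a sum over cosets,
and Theorem \ref{thm:main} follows by averaging one point. Thus we need no
uniformization, no condition (C1), no descent theorem and no limit over
subextensions. Theorem \ref{thm:inj} shows in addition that the sums in
Theorem \ref{thm:main} are direct for \emph{every} Galois extension $L/K$.

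\medskip
Let us indicate the origin of the ingredients. The averaging operator and
the use of fixed points of $p$-groups are taken from
\cite[Lemma 2.11 and Proposition 2.7]{OzYo26}, and our treatment of the
prime-to-$p$ part is the one in that paper. Both parts of
Proposition \ref{prop:st} below are known, and both are proved here. The
first is a special case of Raynaud's results \cite{Ray74}. The second is a
form of Grothendieck's orthogonality theorem at $p$
\cite[Expos\'e IX, \S5]{SGA7}; compare \cite[\S4]{CoGr96} and
\cite[Lemma 2.4]{OzYo26}. Our proof of it follows the classical pattern of
pairing and counting, except that the bound on $e_{K'}$ lets group schemes of
order $p$ take the place of Tate's theorem on $p$-divisible groups. Similar
group schemes occur, for another purpose, in \cite[Proposition 3.1]{OzYo26}.
An earlier splitting of the shape \eqref{eq:N}, for certain ordinary modules,
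is due to Baker and Ribet \cite[Proposition 3.7]{BaRi03}.

\medskip
Section \ref{sec:proof} contains the complete proofs of
Theorems \ref{thm:main} and \ref{thm:inj}. Section \ref{sec:app} recovers two
further local results of \cite{OzYo26} and gives an example.

\section{Proof of the local decomposition theorem}\label{sec:proof}

Fix $K'$ as in the theorems. Let $R$ be the valuation ring of $K'K^{\ur}$ and
$v$ its normalized valuation. Then $R$ is a henselian discrete valuation ring
with residue field $\kb$, and the absolute Galois group of its fraction field
is the inertia group $I_{K'}$. The hypothesis on $K'$ gives
\begin{equation}\label{eq:e}
v(p)=e_{K'}<p-1,\qquad d:=[I_K:I_{K'}]=e(K'/K)<p.
\end{equation}
We abbreviate $A(\Kb)[m]$ to $A[m]$. All group schemes are commutative, and
$G^D$ is the Cartier dual of $G$.

\subsection{The case of semistable reduction}\label{sec:st}

In this section we work over $K'$ and fix a power $q$ of $p$. Let $\cA$ and
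$\cA'$ be the identity components of the N\'eron models of $A_{K'}$ and of
its dual $A^\vee_{K'}$, base changed to $R$. Their special fibers $S$ and
$S'$ are isogenous semi-abelian varieties, and the kernels $\cA[q]$ and
$\cA'[q]$ are quasi-finite, flat and separated over $R$
\cite[\S7.3]{BLR90}. Over a henselian local ring, a quasi-finite separated
scheme is the disjoint union of a finite scheme and a scheme with empty
special fiber \cite[\S2.3]{BLR90}. Hence the identity components
\[
H:=\cA[q]^0,\qquad H':=\cA'[q]^0
\]
are connected finite flat group schemes over $R$, with special fibers
$S[q]^0$ and $S'[q]^0$. The subgroup $H(\Kb)\subset A[q]$ consists of the
$q$-torsion points which reduce to the origin of $S$.

\begin{proposition}\label{prop:st}
The following hold.
\begin{itemize}
\item[{\rm (1)}] The $I_{K'}$-module $H(\Kb)$ has no non-zero subquotient
with trivial action.
\item[{\rm (2)}] The action of $I_{K'}$ on $A[q]/H(\Kb)$ is trivial.
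\end{itemize}
\end{proposition}

The proof uses three standard facts.
\begin{itemize}
\item[(a)] Let $G$ be a finite flat group scheme over $R$. The reduction map
$G(\Kb)\to G(\kb)$ is surjective and $I_{K'}$-invariant. Each
$I_{K'}$-submodule of $G(\Kb)$ is the group of points of a closed finite flat
subgroup scheme, namely its schematic closure. The quotient of $G$ by such a
subgroup scheme exists and is finite flat. See \cite[\S3]{Tat97} and
\cite[\S2]{Ray74}.
\item[(b)] A finite flat group scheme of order $p$ over $R$ is isomorphic, as
a scheme, to $\Spec R[X]/(X^p-cX)$ for some $c\in R$ dividing $p$
\cite[Theorem 2]{TaOo70}.
\item[(c)] If $B$ is an abelian variety of dimension $a$ over $\kb$, the group
scheme $B[q]$ has order $q^{2a}$ and Cartier dual $B^\vee[q]$. It has $q^f$
points, where the $p$-rank $f$ depends only on the isogeny class of $B$
\cite[\S15]{Mum70}.
\end{itemize}

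\begin{proof}[Proof of Proposition \ref{prop:st}]
(1) Otherwise $H(\Kb)$ has a subquotient of order $p$ with trivial action.
By (a), it is the group of points of a finite flat subquotient $C$ of $H$,
and $C$ is connected because $H$ is the spectrum of a local ring. Write
$C=\Spec R[X]/(X^p-cX)$ as in (b). Connectedness gives $v(c)>0$. As the action
is trivial, the roots of $X^{p-1}-c$ lie in the fraction field of $R$, so
$p-1$ divides $v(c)$. This contradicts $v(c)\le v(p)<p-1$.

(2) Restrict the Weil pairing $A[q]\times A^\vee[q]\to\mu_q(\Kb)$ to $H'(\Kb)$
in the second variable, and then reduce. Since the pairing is perfect and
Galois equivariant, (a) shows that we obtain a surjective
$I_{K'}$-invariant homomorphism
\[
\theta\colon A[q]\longrightarrow\Hom\bigl(H'(\Kb),\mu_q(\Kb)\bigr)
=(H')^D(\Kb)\longrightarrow (H')^D(\kb).
\]
By (1), we have $H(\Kb)\subset\ker\theta$. It suffices to check that these
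two groups have the same order.

Write $S$ as an extension of an abelian variety $B$, of dimension $a$ and
$p$-rank $f$, by $\mathbb{G}_m^t$. Then $\dim A=t+a$, and $S'$ is an extension
by $\mathbb{G}_m^t$ of an abelian variety $B'$ isogenous to $B$. Taking
$q$-torsion, and dualizing in the case of $S'$, we get exact sequences
\[
0\to\mu_q^t\to S[q]\to B[q]\to0,\qquad
0\to (B')^\vee[q]\to S'[q]^D\to(\Z/q\Z)^t\to0.
\]
By the first, $S[q]$ has order $q^{t+2a}$ and has $q^f$ points, so $H$ has
order $q^{t+2a-f}$. By the second, $S'[q]^D$ has $q^{t+f}$ points. Now
$S'[q]$ is the product of $H'_{\kb}$ and a constant $p$-group, and the dual
of the latter has only one point. Hence $\#(H')^D(\kb)=q^{t+f}$, and
\[
\#\ker\theta=q^{2(t+a)-(t+f)}=q^{t+2a-f}=\#H(\Kb).\qedhere
\]
\end{proof}

\subsection{The general case}

We now return to the base field $K$.

\begin{proof}[Proof of Theorem \ref{thm:inj}]
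Let $x\in D_{A,K}(\Kb)$ be fixed by $I_K$. Write $x=\sum_i(\sigma_i-1)x_i$
with $\sigma_i\in I_K$ and $x_i\in A[q]$, for some power $q$ of $p$. The
projection $\pi\colon A[q]\to A[q]/H(\Kb)$ is $I_{K'}$-invariant by
Proposition \ref{prop:st} (2). Therefore
\[
T(y):=\sum_{\tau\in I_{K'}\backslash I_K}\pi(\tau y)
\]
is a well-defined homomorphism on $A[q]$. It is $I_K$-invariant, because
right multiplication permutes the cosets. Hence $0=T(x)=d\,\pi(x)$. Since
$p\nmid d$ by \eqref{eq:e}, the point $x$ lies in $H(\Kb)$, and
Proposition \ref{prop:st} (1) gives $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $I=I(L/K)$ and $D=D_{A,K}(L)$. As $I_K$ surjects onto $I$, we have
$D\subset D_{A,K}(\Kb)$, and so $D^I=0$ by Theorem \ref{thm:inj}. Thus the sum
in \eqref{eq:N} is direct.

Let $x\in N$, and let $W\subset N$ be the finite $I$-module generated by $x$.
The image of $I$ in $\Aut(W)$ is nilpotent, so it is a product
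$P\times\Delta$ of a $p$-group and a group of order prime to $p$. The group
$P$ acts on $U:=(W\cap D)^\Delta$, and $U^P\subset D^I=0$. Since a $p$-group
acting on a non-zero finite abelian $p$-group fixes a non-zero element, we
have $U=0$. Put
\[
y:=|\Delta|^{-1}\sum_{\delta\in\Delta}\delta x\in W^\Delta.
\]
For each $\sigma\in I$ we have $(\sigma-1)y\in U=0$, so $y\in N^I$. Moreover
$x-y=|\Delta|^{-1}\sum_\delta(1-\delta)x$ lies in $N\cap D$. This proves
\eqref{eq:N}. The choice $N=A(L)[p^\infty]$ gives
\[
A(L)[p^\infty]=D\oplus A(L\cap K^{\ur})[p^\infty].
\]

Finally, let $m$ be prime to $p$, and let $\sigma$ belong to the pro-$p$
group $\Gal(\Kb/K^{\tame})$. By \eqref{eq:e} the extension $K'/K$ is tame, so
$\sigma\in I_{K'}$. Semistability over $K'$ implies that $(\sigma-1)^2=0$ on
$A[m]$ \cite[Expos\'e IX, Proposition 3.5]{SGA7}, whence
$\sigma^m=1+m(\sigma-1)=1$ on $A[m]$. The order of $\sigma$ on $A[m]$ is also
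a power of $p$, so $\sigma$ fixes $A[m]$ pointwise. Therefore
$A(L)_{p'}=A(L\cap K^{\tame})_{p'}$, which finishes the proof.
\end{proof}

\section{Applications and an example}\label{sec:app}

The descent theorem, which underlies the results of \cite{OzYo26} on
cyclotomic $\Z_p$-extensions, is now a consequence of the decomposition.

\begin{corollary}[{\cite[Theorem 2.9]{OzYo26}}]
Let $A$ be as in Theorem \ref{thm:inj}. If the Galois extension $L/K$ is
pro-$p$ and totally ramified, then $A(L)_{\tor}=A(K)_{\tor}$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:inj}, the pro-$p$ group $I(L/K)$ fixes no non-zero
element of the finite group $D_{A,K}(L)[p]$. Hence $D_{A,K}(L)=0$. Since
$L\cap K^{\tame}=K$, Theorem \ref{thm:main} gives the assertion.
\end{proof}

The ramified summand can also be described without uniformization; compare
\cite[Proposition 2.2 (1) and Corollary 2.8]{OzYo26}. Let $\widehat A$ be the
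formal group of the N\'eron model of $A$, and let $\widehat A(L)\subset A(L)$
be its group of points with values in the maximal ideal of $\mathcal{O}_L$.

\begin{corollary}
Suppose that $A$ is semistable over $K$, that $e_K<p-1$, and that $I(L/K)$ is
pro-nilpotent. Then $D_{A,K}(L)=\widehat A(L)[p^\infty]$.
\end{corollary}

\begin{proof}
Take $K'=K$ and $N=\widehat A(L)[p^\infty]$. For each $q$, the group $H(\Kb)$
of Section \ref{sec:st} is $\widehat A(\Kb)[q]$. Thus
Proposition \ref{prop:st} gives $N^{I(L/K)}=0$ and $D_{A,K}(L)\subset N$.
Now apply \eqref{eq:N}.
\end{proof}

\begin{example}
Without pro-nilpotence the sum in Theorem \ref{thm:main} is still direct, but
it may be a proper subgroup of $A(L)_{\tor}$. Take $K=\Q_p$ and $L=\Kb$, and
let $A$ be the Tate curve with $A(\Kb)=\Kb^\times/p^{\Z}$. Then $D_{A,K}(L)$
is contained in $\mu_{p^\infty}$, and $A(K^{\ur})[p^\infty]=0$. The class of
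$p^{1/p}$ is therefore a point of order $p$ outside the sum.
\end{example}

\end{document}
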